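\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\B{\mathbb B}\def\Z{\mathbb Z}
\def\sL{\mathscr L}\def\cG{\mathcal G}\def\cF{\mathcal F}
\def\eps{\varepsilon}\def\dif{\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Supercritical SDEs below the balance condition]{Weak well-posedness of supercritical SDEs below the balance condition for almost every drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sL_t$ be the sum of a stable-like operator of order $\alpha\in(0,1)$ and a drift term $b(t,x)\cdot\nabla$, where $b$ is $\beta$-H\"older in $x$. It is classical that the martingale problem for $\sL_t$ may have several solutions when $\alpha+\beta<1$. We prove that for almost every drift, in the sense of prevalence, it is well posed from every starting point as soon as $\alpha+2\beta>1$. The same holds almost surely for multiscale random drifts, including time-independent ones with a mean flow. For each random model that we use, we construct counterexamples in the whole range $\alpha+2\beta<1$. The uniqueness results rest on a deterministic criterion which assumes no relation between $\alpha$ and $\beta$: it suffices that two integral curves of $b$ at distance $\rho$ move by $o(\rho)$ relative to each other in time $\rho^\alpha$.
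\end{abstract}

\maketitle

\section{Introduction}

A basic question about a L\'evy type operator is whether it determines a Markov process. We study it for
\begin{equation}\label{op}
\sL_t\varphi(x)=\int_{\R^d}[\varphi(x+z)-\varphi(x)]\sigma(t,x,z)\nu(\dif z)+b(t,x)\cdot\nabla\varphi(x),
\end{equation}
where $\nu$ is a L\'evy measure of $\alpha$-stable type with $\alpha\in(0,1)$. The associated stochastic differential equation (SDE) is
\begin{equation}\label{sde}
X_t=x+\int_s^tb(u,X_u)\dif u+\int_{(s,t]\times\R^d\times\R_+}z1_{\{r\leq\sigma(u,X_{u-},z)\}}N(\dif u,\dif z,\dif r),
\end{equation}
where $N$ is a Poisson random measure with intensity $\dif u\,\nu(\dif z)\dif r$. For $\sigma\equiv1$ this reads $\dif X_t=b(t,X_t)\dif t+\dif L_t$ with a L\'evy process $L$. The range $\alpha<1$ is called supercritical, because the drift term has higher order than the jump term.

Let $\beta$ be the H\"older exponent of $b$ in $x$. Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that weak uniqueness can fail if $\alpha+\beta<1$. The opposite inequality is known as the balance condition. Weak uniqueness for $\alpha+\beta>1$ was proved in various settings by Kulik \cite{Ku}, by Chen, Zhang and Zhao \cite{CZZ}, and by Song and Xie \cite{SX}. Zhao \cite{Zh} and Song and Xie \cite{SX} also treated $\alpha+\beta=1$ for drifts of small norm; large drifts are left open in \cite[Remark 2.5]{SX}. The Schauder estimates in \cite{Si,CMP} need the balance condition too, and below it solutions of the Kolmogorov equation can lose continuity \cite{SVZ}. The general results on pathwise uniqueness \cite{Pr,CSZ} assume $\beta>1-\alpha/2$.

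These thresholds describe the worst drift in a H\"older class. For ordinary differential equations (ODEs), typical behaviour is known to be better. Rough paths have an averaging effect \cite{CG}, and almost every continuous additive perturbation restores uniqueness \cite{GG}; see \cite{Ge} for differentiable perturbations. The closest work to ours is by Colombo, Hess-Childs and Rowan \cite{CHR}. For multiscale random vector fields they proved uniqueness for the ODE when $\beta>1/2$, away from the zeros of the field. For $\beta<1/2$ they identified $\rho^{1-2\beta}$ as the time in which two curves at distance $\rho$ should separate. They also proved bounds on the separation: for time-independent fields, curves issued from a fixed point stay within $Ct^{(1-\beta)/(1-2\beta)-\eps}$. To our knowledge, it was not known whether the jump noise restores uniqueness for typical drifts with $\beta\leq1/2$ and $\alpha+\beta\leq1$.

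Our first aim is to replace the balance condition by a condition on the integral curves of $b$, see Theorem \ref{crit}. Our second aim is to show that almost every drift satisfies this condition when
\[
\alpha+2\beta>1,
\]
see Theorems \ref{prev} and \ref{rand}. Thus a typical drift needs only half of the regularity required in the worst case. In particular, the question in \cite[Remark 2.5]{SX} has a positive answer for almost every drift when $\alpha<1$. Theorem \ref{sharp} shows that the exponent is optimal for the random models that we use.

Let us describe the proofs, which do not use the Kolmogorov equation. Two solutions at distance $\rho$ can be brought together in time $\rho^\alpha$ by coupling their jumps, using a total variation bound as in \cite{SSW}. This works if the drift hardly changes their difference in that time. A splitting argument in the style of Young integration reduces the latter property to the same property for the ODE. Iterating the coupling gives a H\"older modulus of order $p>\alpha$ for the dependence on the starting point, and this forces uniqueness.

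For typical drifts, the ODE estimate comes from averaging in time. The separation time $\rho^{1-2\beta}$ and the multiscale models are taken from \cite{CHR}. We need a bound that is uniform over all starting points and all integral curves, so we give a complete proof. It combines conditioning, as in stochastic sewing \cite{Le,Ge}, with an induction over scales, as in Davie \cite{Da}. In the counterexamples one scale is active at a time, as in \cite{HR,CHR}. The new point there is that solutions run backwards in time merge at a point which does not depend on the noise.

Section 2 contains the statements and Section 3 some standard tools. Section 4 studies integral curves. The main results are proved in Section 5.

We write $B_R$ for the closed ball of radius $R$ about the origin and $\|\cdot\|_m$ for the norm in $L^m(\P)$. Constants $C,c>0$ may change from line to line. Drifts are given for $t\in[0,1]$ and are set to zero for $t>1$; any other finite horizon can be treated in the same way.

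\section{Statement of main results}

On the jump part we make the assumptions of \cite{SX}. Throughout, $\alpha\in(0,1)$.

\begin{itemize}
\item[\bf(H$^\nu$)] $\nu(B_1^c)<\infty$, and $\nu_1\leq\nu\leq\nu_2$ on $B_1$ for two symmetric $\alpha$-stable L\'evy measures $\nu_1,\nu_2$, neither of which is carried by a hyperplane.
\item[\bf(H$^\sigma$)] $\sigma$ is Borel, $0<\kappa_0\leq\sigma\leq\kappa_1$, and for some $\vartheta\in(0,1]$,
\[
|\sigma(t,x,z)-\sigma(t,y,z)|\leq\kappa_2|x-y|^\vartheta\quad\text{if }|x-y|\leq1.
\]
\end{itemize}
The measure $\nu$ may be singular, as for cylindrical stable noise. For $\beta\in(0,1)$, let $\B^\beta$ be the Banach space of Borel maps $b:[0,1]\times\R^d\to\R^d$ with $\sup_t\|b(t,\cdot)\|_{C_b^\beta}<\infty$. The martingale problem for $(\sL_t,C_0^\infty)$ is \emph{well posed} if it has exactly one solution from every $(s,x)$. We call $b$ \emph{$\alpha$-good} if it is well posed for all $\nu$ and $\sigma$ as above.

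An \emph{integral curve} of $b$ is an absolutely continuous solution of $\dot\gamma_t=b(t,\gamma_t)$. It need not be determined by its starting point. Set
\[
\Xi_b(\rho,\tau):=\sup\big|(\gamma_t-\gamma'_t)-(\gamma_s-\gamma'_s)\big|.
\]
The supremum is over $0\leq t-s\leq\tau$ and all integral curves $\gamma,\gamma'$ on $[s,t]$ with $|\gamma_s-\gamma_s'|\leq\rho$.

\begin{theorem}\label{crit}
Let $\alpha,\beta\in(0,1)$ and assume {\bf(H$^\nu$)} and {\bf(H$^\sigma$)}. There is $\eps_0>0$, depending only on $\alpha,\beta,\nu$ and the constants in {\bf(H$^\sigma$)}, such that the martingale problem is well posed for every $b\in\B^\beta$ with
\begin{equation}\label{F}
\limsup_{\rho\downarrow0}\rho^{-1}\Xi_b(\rho,\rho^\alpha)<\eps_0.
\end{equation}
\end{theorem}

\begin{remark}
Here $\beta$ may be arbitrarily small. Two curves within distance $2\rho$ have relative speed at most $C\|b\|_{\B^\beta}\rho^\beta$. Hence \eqref{F} holds if $\alpha+\beta>1$, or if $\alpha+\beta=1$ and $b$ is small. Theorem \ref{crit} therefore contains the case $\alpha<1$ of \cite[Theorems 2.2 and 2.4]{SX}.
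\end{remark}

A subset of a Banach space is \emph{prevalent} \cite{HSY} if it contains a Borel set $S$ with the following property: for some compactly supported probability measure $\mu$, one has $\mu\{v:b+v\in S\}=1$ for every $b$. In finite dimensions this means full Lebesgue measure. We regard $v\in C([0,1];\R^d)$ as a drift that does not depend on $x$.

\begin{theorem}\label{prev}
There is a compactly supported probability measure $\mu$ on $C([0,1];\R^d)$ with the following property. Let $\beta\in(0,1)$ and $b\in\B^\beta$. For $\mu$-almost every $v$, the drift $b+v$ is $\alpha$-good for all $\alpha\in(0,1)$ with $\alpha+2\beta>1$. The drifts that are $\alpha$-good for all these $\alpha$ form a prevalent subset of $\B^\beta$.
\end{theorem}

Next let $b=\sum_{j\geq0}f_j$. Here the $f_j$ are independent, jointly measurable random fields which are $C^2$ in $x$, are centred for $j\geq1$, and satisfy
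\begin{equation}\label{fj}
\|\nabla_x^kf_j\|_\infty\leq\Lambda2^{j(k-\beta)},\qquad k=0,1,2,
\end{equation}
for a deterministic $\Lambda$. We consider two cases.
\begin{itemize}
\item[\bf(H$^b_1$)] For $j\geq1$ and all $u$, the restrictions of $f_j$ to $\{t\leq u-2^{-j}\}$ and to $\{t\geq u\}$ are independent.
\item[\bf(H$^b_2$)] The $f_j$ do not depend on $t$. For $j\geq1$ and all $u$, the restrictions of $f_j$ to $\{x_1\leq u-2^{-j}\}$ and to $\{x_1\geq u\}$ are independent. There is a constant $c_0>0$ with $e_1\cdot\sum_{j\leq n}f_j\geq c_0$ for all $n$.
\end{itemize}
An example of {\bf(H$^b_2$)} is $Ve_1+\sum_{j\geq1}2^{-j\beta}\sum_{i\in\Z^d}\xi_{j,i}\psi(2^jx-i)$. Here $\psi$ is smooth and supported in $B_{1/4}$, the $\xi_{j,i}$ are independent, centred and uniformly bounded, and $V$ is large.

\begin{theorem}\label{rand}
Let $\beta\in(0,1)$ and assume {\bf(H$^b_1$)} or {\bf(H$^b_2$)}. Almost surely, $b$ is $\alpha$-good for all $\alpha\in(0,1)$ with $\alpha+2\beta>1$.
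\end{theorem}

\begin{remark}
In both theorems the drift is fixed before the SDE is solved. The exceptional set depends neither on the noise nor on the starting point. If $d=1$ and $\sigma\equiv1$, weak uniqueness also gives pathwise uniqueness and a strong solution, see (e) in Section 3.
\end{remark}

\begin{theorem}\label{sharp}
Let $\alpha,\beta>0$ with $\alpha+2\beta<1$, let $\sigma\equiv1$, and assume {\bf(H$^\nu$)}.

(i) There is a random drift $b$ satisfying {\bf(H$^b_1$)} such that, for each $v\in C([0,1];\R^d)$, almost surely the martingale problem with drift $b+v$ is not well posed. Moreover, for every probability measure $\mu'$ on $C([0,1];\R^d)$ there is $b\in\B^\beta$ such that it is not well posed for $\mu'$-almost every $v$.

(ii) If $d\geq2$, there is a random drift satisfying {\bf(H$^b_2$)} for which the martingale problem is almost surely not well posed.
\end{theorem}

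\begin{remark}
The random drifts in Theorem \ref{sharp} do not depend on $\alpha$. By Theorem \ref{rand}, each of them passes from ill-posedness to well-posedness exactly at $\alpha=1-2\beta$. We do not treat the endpoint $\alpha+2\beta=1$. Part (i) shows that no measure on space-independent perturbations improves Theorem \ref{prev}. It does not exclude that prevalence holds below the threshold by means of some other measure.
\end{remark}

\section{Preliminaries}

By {\bf(H$^\nu$)}, for $p\in(\alpha,1]$ and $r\in(0,1]$,
\begin{equation}\label{nu}
\int(|z|\wedge r)^p\nu(\dif z)\leq Cr^{p-\alpha}.
\end{equation}
We use the following standard facts for $b\in\B^\beta$; see \cite[Chapter 4]{EK} and \cite[Chapter 6]{SV}.

(a) The martingale problem has a solution from every $(s,x)$. Indeed, Euler approximations are tight, and their limit points are solutions because $\sL_t\varphi(x)$ is bounded and uniformly continuous in $x$, uniformly in $t$.

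(b) Every solution is the law of a process $X$ solving \eqref{sde}, where $N$ is Poisson for the filtration $(\cF_t)$ generated by $(X,N)$; see \cite[Theorem 2.3]{Kz}. We may restrict $N$ to $r\in[0,\kappa_1]$.

(c) If $\zeta$ is a bounded $(\cF_t)$-stopping time, the conditional law of $(X_t)_{t\geq\zeta}$ given $\cF_\zeta$ is almost surely a solution from $(\zeta,X_\zeta)$.

(d) Uniqueness of the one-dimensional distributions from every $(s,x)$ implies well-posedness. Well-posedness is also local: it holds for $b$ if, for each $m$, it holds for some drift in $\B^\beta$ that agrees with $b$ for $x\in B_m$.

(e) Consider a scalar equation $\dif Y_t=g(t,Y_t)\dif t+\dif L_t$, where $g$ is adapted, bounded and uniformly H\"older in $y$. Replace $g$ by its Lipschitz approximations $\sup_{y'}(g(t,y')-n|y-y'|)$ and $\inf_{y'}(g(t,y')+n|y-y'|)$. Monotone limits then give adapted solutions $\underline Y\leq\overline Y$, and for each realization every solution lies between them. If the equation has two solutions with positive probability, then $\underline Y$ and $\overline Y$ have different laws.

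Let $\Lambda_j$, $j\geq-1$, be the Littlewood--Paley operators \cite{BCD}. For $f\in C_b^\beta$ and $k\geq0$ we have $\|\nabla^k\Lambda_jf\|_\infty\leq C2^{j(k-\beta)}\|f\|_{C_b^\beta}$. For $j\geq0$ and $M\geq1$ one can write $\nabla^k\Lambda_jf=2^{-2jM}\Delta^Mg$ with $g$ obeying the same bound. Thus, if $\xi$ has a smooth compactly supported density, integration by parts gives
\begin{equation}\label{lp}
\sup_y|\E\nabla^k\Lambda_jf(y+\lambda\xi)|\leq C_M(2^j\lambda)^{-2M}2^{j(k-\beta)}\|f\|_{C_b^\beta},\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{mart}
Let $Y$ be bounded and progressively measurable for a filtration $(\cG_u)$. For $h>0$, $m\geq2$ and $t<t'$,
\[
\Big\|\int_t^{t'}Y_u\dif u\Big\|_m\leq C_m\sqrt{h(t'-t)}\sup_{t\leq u\leq t'}\|Y_u\|_m+(t'-t)\sup_{t+h\leq u\leq t'}\|\E[Y_u|\cG_{u-h}]\|_m.
\]
\end{lemma}

\begin{proof}
Cut $[t,t']$ into consecutive blocks of length $h$, the last possibly shorter. Bound the first block directly, and on the others subtract $\E[Y_u|\cG_{u-h}]$ from $Y_u$. The resulting integrals over the even blocks are martingale differences, and so are those over the odd blocks. Apply the Burkholder and Minkowski inequalities.
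\end{proof}

\section{Integral curves of the drift}

\subsection{Curves with jumps}

Fix $p\in(\alpha,1)$. A \emph{perturbed curve} is a c\`adl\`ag path $x$ with $\sum|\Delta x_u|^p<\infty$ and
\[
x_t=x_s+\int_s^tb(u,x_u)\dif u+\sum_{s<u\leq t}\Delta x_u.
\]
For two perturbed curves $x,x'$ and an interval $J=[a,c)$, put
\[
\omega(J):=|J|^{p/\alpha}+\sum_{a<u<c}\big(|\Delta x_u|^p+|\Delta x'_u|^p\big).
\]
The jumps inside $J$ have total length at most $\omega(J)^{1/p}$, and $|J|^{1/\alpha}\leq\omega(J)^{1/p}$.

\begin{lemma}\label{jump}
For each $\eta>0$ there is $\eps=\eps(\alpha,\beta,p,\eta)>0$ with the following property. Let $b\in\B^\beta$ satisfy $\limsup_{\rho\downarrow0}\rho^{-1}\Xi_b(\rho,\rho^\alpha)<\eps$. Then there is $R_0>0$ such that
\[
\Big|\int_s^t[b(u,x_u)-b(u,x_u')]\dif u\Big|\leq\eta R
\]
whenever $R\leq R_0$, $\omega([s,t))\leq R^p$ and $|x-x'|\leq R$ on $[s,t)$.
\end{lemma}

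\begin{proof}
Let $\eps\leq1$, and fix $\rho_0$ with $\Xi_b(\rho,\rho^\alpha)\leq\eps\rho$ for $\rho\leq\rho_0$.

The function $\omega$ is superadditive. Split $J=[a,c)$ at $m=\sup\{u:\omega([a,u))\leq\omega(J)/2\}$. Both $J_1=[a,m)$ and $J_2=[m,c)$ have $\omega\leq\omega(J)/2$, since a jump at $m$ counts for neither. Repeating this $n$ times gives a partition $\mathcal P_n$ of $J$ into $2^n$ intervals, with
\begin{equation}\label{part}
\max_{J'\in\mathcal P_n}\omega(J')\leq2^{-n}\omega(J),\qquad\sum_{J'\in\mathcal P_n}\omega(J')^{1/p}\leq2^{-n(1/p-1)}\omega(J)^{1/p}.
\end{equation}

Let $e(J)$ be the supremum of $|x_u-\gamma_u|$ over $u\in J$ and over integral curves $\gamma$ with $\gamma_a=x_a$. Suppose $\omega(J)\leq1$. Boundedness of $b$ gives $e(J)\leq C\omega(J)^{\alpha/p}$. H\"older continuity then gives
\begin{equation}\label{crude}
e(J)\leq\omega(J)^{1/p}+C|J|\omega(J)^{\alpha\beta/p}.
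\end{equation}
Choose $R_0\leq1\wedge\rho_0$ so that $e(J')+\omega(J)^{1/p}\leq\rho_0$ for all $J'\subset J$ when $\omega(J)\leq R_0^p$.

Take such a $J$ and let $\gamma$ start from $(a,x_a)$. Then $|x_m-\gamma_m|\leq\delta:=e(J_1)+|\Delta x_m|$. On $J_2$, an integral curve from $(m,x_m)$ stays within $e(J_2)$ of $x$ and within $\delta+\eps(\delta\vee|J|^{1/\alpha})$ of $\gamma$. Hence
\[
e(J)\leq(1+\eps)\big(e(J_1)+e(J_2)\big)+3\omega(J)^{1/p}.
\]
Put $\kappa=(1/p-1)\wedge(\alpha\beta/p)$ and require $1+\eps\leq2^{\kappa/2}$. Iterate the last inequality $n$ times. By \eqref{part} and \eqref{crude}, the remainder $(1+\eps)^n\sum_{\mathcal P_n}e(J')$ tends to zero. Therefore
\begin{equation}\label{shadow}
e(J)\leq C_1\omega(J)^{1/p},\qquad C_1:=3\sum_{n\geq0}2^{-n\kappa/2}.
\end{equation}
The same bound holds for $x'$.

Now partition $[s,t)$ by $\mathcal P_n$. On each $J'\in\mathcal P_n$, compare $x$ and $x'$ with integral curves issued from their initial values. These curves start within distance $R$, and $|J'|\leq R^\alpha$. So \eqref{shadow} gives
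\[
\Big|\int_{J'}[b(u,x_u)-b(u,x'_u)]\dif u\Big|\leq(2C_1+1)\omega(J')^{1/p}+\eps R.
\]
The sum over $\mathcal P_n$ is at most $\big((2C_1+1)2^{-n(1/p-1)}+2^n\eps\big)R$. Choose $n$ large and then $\eps$ small.
\end{proof}

\subsection{Random drifts}

Let $\beta\in(0,1/2)$, let $I$ be a compact interval, and let $(\cG_t)_{t\in I}$ be a filtration. In this subsection the $f_j$ are progressively measurable random fields on $I\times\R^d$ satisfying \eqref{fj}. They need not be independent or centred. Put $b_n=\sum_{j\leq n}f_j$ and $b=\lim b_n$. The $b_n$ are uniformly bounded, uniformly $\beta$-H\"older in $x$, and satisfy $\|b-b_n\|_\infty\leq C2^{-n\beta}$. We assume:

\begin{itemize}
\item[\bf(M)] For each $\eps\in(0,\beta/4)$ there is $C$ such that the following holds. Let $j\geq1$, $h=2^{-j(1-\eps)}$, $[u-h,u]\subset I$ and $\theta\in[0,1]$. Let $Y,Y'$ be $\cG_{u-h}$-measurable, and set
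\[
T(y)=y+\int_{u-h}^ub_{j-1}(r,y)\dif r,\qquad\widehat Y=\theta T(Y)+(1-\theta)T(Y').
\]
Then $|\E[\nabla^kf_j(u,\widehat Y)|\cG_{u-h}]|\leq C2^{j(k-2\beta)}$ for $k=0,1$.
\end{itemize}

\begin{lemma}\label{mom}
Let $\eps\in(0,\beta/4)$, $a=1-2\beta+4\eps$ and $m\geq2$. There is $C$ such that the following holds for all $n,l\geq0$, with $\rho=2^{-l}$. If $X,X'$ are the integral curves of $b_n$ from deterministic points $(s,x)$, $(s,x')$ with $|x-x'|\leq\rho$, then $Z=X-X'$ satisfies
\[
\|Z_t-Z_s\|_m\leq C\rho^{1+\eps},\qquad0\leq t-s\leq\rho^a.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. Put
\[
\tau=\rho^a,\qquad h_j=2^{-j(1-\eps)},\qquad q_j=2^{j(1/2-\beta+\eps)},\qquad q=q_l,
\]
so that $q\sqrt\tau=\rho^\eps$. With times ranging over $[s,s+\tau]\cap I$, let
\[
A=\sup_u\|Z_u\|_m,\qquad H=\sup_{t<t'}\frac{\|Z_{t'}-Z_t\|_m}{\sqrt{t'-t}}.
\]
Both are finite, and $A\leq\rho+\sqrt\tau H$.

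Write $X^\theta=\theta X+(1-\theta)X'$. Let $1\leq j\leq n$ and $u-h_j\geq s$, and apply {\bf(M)} with $Y=X_{u-h_j}$, $Y'=X'_{u-h_j}$. For $r\in[u-h_j,u]$ we have $|b_n(r,X_r)-b_{j-1}(r,Y)|\leq Ch_j^\beta$, and similarly for $X'$. Hence $|X_u^\theta-\widehat Y|\leq Ch_j^{1+\beta}$. By \eqref{fj} and {\bf(M)},
\begin{equation}\label{cond}
\big|\E[\nabla^kf_j(u,X_u^\theta)|\cG_{u-h_j}]\big|\leq C2^{j(k-2\beta+2\eps)}=C2^{j(k-1)}q_j^2,\qquad k=0,1.
\end{equation}
For $j=0$ this is trivial. Note also that $\|\nabla^kf_j\|_\infty\sqrt{h_j}\leq C2^{j(k-1)}q_j$.

\emph{High frequencies, $j\geq l$.} Lemma \ref{mart} and \eqref{cond} give
\[
\Big\|\int_t^{t'}f_j(u,X_u)\dif u\Big\|_m\leq C2^{-j}\big(q_j\sqrt{t'-t}+q_j^2(t'-t)\big),
\]
and the same for $X'$. The sum over $j\geq l$ is at most $C\rho q\sqrt{t'-t}$.

\emph{Low frequencies, $j<l$.} Write $f_j(u,X_u)-f_j(u,X_u')=G_uZ_u$, where $G_u=\int_0^1\nabla f_j(u,X_u^\theta)\dif\theta$. Splitting $Z_u=Z_{u-h_j}+(Z_u-Z_{u-h_j})$ and using \eqref{cond}, we get
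\[
\|\E[G_uZ_u|\cG_{u-h_j}]\|_m\leq Cq_j^2A+Cq_jH.
\]
By Lemma \ref{mart},
\[
\Big\|\int_t^{t'}G_uZ_u\dif u\Big\|_m\leq Cq_jA\sqrt{t'-t}+C(q_j^2A+q_jH)(t'-t).
\]
The sum over $j<l$ is at most $C(qA+\rho^\eps H)\sqrt{t'-t}$.

Altogether, $H\leq Cq(\rho+A)+C\rho^\eps H\leq Cq\rho+C\rho^\eps H$. For small $\rho$ this gives $H\leq Cq\rho$, hence $\sqrt\tau H\leq C\rho^{1+\eps}$.
\end{proof}

Let $\Xi_b^M$ be defined as $\Xi_b$, with times in $I$ and the extra restriction $|\gamma_s|\leq M$.

\begin{proposition}\label{avg}
Assume {\bf(M)}. Almost surely, $\Xi_b^M(\rho,\rho^{a'})=o(\rho)$ as $\rho\downarrow0$, for all $a'>1-2\beta$ and all $M$.
\end{proposition}

\begin{proof}
It suffices to fix $\eps\in(0,\beta/4)$ and treat $a'\geq a:=1-2\beta+4\eps$.

\emph{Step 1: reference curves.} Fix $M$. Call $(s,t,x,x')$ a configuration of level $l$ if
\begin{gather*}
s,t\in I\cap4^{-l}\Z,\qquad0\leq t-s\leq2^{-la},\\
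x,x'\in B_M\cap4^{-l}\Z^d,\qquad|x-x'|\leq2^{-l}.
\end{gather*}
There are at most $C2^{l(4d+4)}$ of them. Let $Q_n$ be the sum, over all levels and configurations, of $(2^{l(1+\eps/2)}|Z_t-Z_s|)^m$, with $Z$ as in Lemma \ref{mom}. For large $m$ that lemma gives $\sup_n\E Q_n<\infty$. By Fatou's lemma, $\liminf_nQ_n<\infty$ almost surely.

Fix such a realization and a subsequence along which $Q_n$ is bounded. By the Arzel\`a--Ascoli theorem and a diagonal argument, we obtain integral curves $\gamma^{s,x}$ of $b$, one from each dyadic $(s,x)$ with $x\in B_M$, such that
\begin{equation}\label{ref}
\big|(\gamma_t^{s,x}-\gamma_t^{s,x'})-(x-x')\big|\leq C2^{-l(1+\eps/2)}
\end{equation}
for every configuration of level $l$. Almost surely this can be done for all integers $M$. The rest of the proof is deterministic.

\emph{Step 2: all curves.} Let $P(a')$ be the assertion that $\Xi_b^M(\rho,\rho^{a'})=o(\rho)$ for all $M$. H\"older continuity gives $P(a_1)$ for $a_1=1-\beta/2$. Put $\lambda=\eps/2$ and $\delta=\lambda\beta/4$. We show that $P(a')$ implies $P(a'-\delta)$ for $a'\in[a,a_1]$. Finitely many such steps finish the proof.

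Let $\gamma,\gamma'$ start in a given bounded set, within distance $\rho$ of each other, and run for a time at most $\rho^{a'-\delta}$. Put $r=\rho^{1+\lambda}$ and choose $l$ with $4\rho\leq2^{-l}<8\rho$. Up to two end pieces of length $O(\rho^2)$, the time interval splits into at most $C\rho^{-\delta-\lambda a'}$ pieces of length at most $r^{a'}$ with endpoints in $4^{-l}\Z$.

Suppose $|\gamma-\gamma'|\leq2\rho$ at the left endpoint $s$ of a piece. Choose $x,x'\in4^{-l}\Z^d$ within $r$ of $\gamma_s,\gamma_s'$. Then $|x-x'|\leq2^{-l}$, and the piece is shorter than $2^{-la}$. By $P(a')$ at scale $r$, the increments of $\gamma$ and $\gamma^{s,x}$ over the piece differ by at most $r$. The same holds for $\gamma'$ and $\gamma^{s,x'}$. By \eqref{ref}, $\gamma-\gamma'$ changes by at most $C\rho^{1+\lambda}$ over the piece. The total change is thus at most
\[
C\rho^{1+\lambda(1-a')-\delta}+C\rho^2\leq C\rho^{1+\delta}.
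\]
For small $\rho$ this also justifies the assumption $|\gamma-\gamma'|\leq2\rho$, by induction over the pieces.
\end{proof}

\section{Proofs of the main results}

\subsection{A coupling estimate}

Fix $p$ with $\alpha<p<1\wedge(\alpha+\vartheta/2)$, and let $V(z)=(|z|\wedge1)^p$. This function is subadditive.

\begin{lemma}\label{couple}
There is $\eps_0>0$, as in Theorem \ref{crit}, such that for every $b\in\B^\beta$ satisfying \eqref{F} there is $\rho_1\in(0,1)$ with the following property. Let $\rho\leq\rho_1$ and $|x-x'|\leq\rho$. Any two weak solutions $(X,N)$ and $(X',N')$ of \eqref{sde} from $(s,x)$ and $(s,x')$ can be realized on one probability space, together with a bounded time $\zeta$ that is a stopping time for both $N$ and $N'$, so that $Z=X-X'$ satisfies
\[
\E V(Z_\zeta)\leq\tfrac12\rho^p,\qquad\E\int_s^\zeta(|Z_u|\wedge2)\dif u\leq\rho^p,\qquad\E e^{-(\zeta-s)}\leq1-\tfrac14\rho^\alpha.
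\]
\end{lemma}

\begin{proof}
We shall choose $K\geq1$ large, then $\eta\leq1/4$ small, and finally $\rho_1$ small. The number $\eps_0$ is the $\eps$ of Lemma \ref{jump} for this $\eta$. Put $\ell=K\rho$ and $\tau=\ell^\alpha$.

\emph{Step 1: the coupling.} Let $k=\dif\nu_1/\dif\nu\leq1$ on $B_1$, and
\[
\mathcal R=(s,s+\tau]\times\{(z,r):|z|\leq\ell,\ r\leq\kappa_0k(z)\}.
\]
Every atom of $N$ in $\mathcal R$ is a jump of $X$. Let $S_t$ be the sum of these jumps up to time $t$, and define $S'$ from $N'$ in the same way. By scaling, $S_{s+\tau}/\ell$ is infinitely divisible with the fixed L\'evy measure $\kappa_0\nu_1|_{B_1}$. Its characteristic exponent has bounded derivatives of all positive orders, and real part at most $C-c|\xi|^\alpha$ at frequency $\xi$. So its density is a Schwartz function. We can therefore couple $N|_{\mathcal R}$ and $N'|_{\mathcal R}$ so that
\[
\P(x+S_{s+\tau}\neq x'+S'_{s+\tau})\leq C/K.
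\]
Outside $\mathcal R$ take $N=N'$, independent of these restrictions. Given $(N,N')$, sample $X$ and $X'$ independently from their conditional laws given $N$ and $N'$, respectively. Each of the pairs $(X,N)$ and $(X',N')$ keeps its law. We never use a joint filtration.

Let $\zeta$ be the minimum of $s+\tau$ and the first time of an atom with $|z|>K^{1/\alpha}\ell$. It is the same for $N$ and $N'$. By \eqref{nu}, $\P(\zeta<s+\tau)\leq C/K$. For large $K$ and small $\rho$ this gives the third assertion.

The vector $W=x-x'+S_\zeta-S'_\zeta$ vanishes outside an event of probability $C/K$. All moments of $W/\ell$ are bounded independently of $K$ and $\rho$. H\"older's inequality gives
\begin{equation}\label{W}
\E V(W)\leq C\ell^pK^{-(1+p)/2}=CK^{-(1-p)/2}\rho^p.
\end{equation}
Fix $K$ so that this is at most $\rho^p/4$.

\emph{Step 2: the drift.} Let
\[
R=4\Big(\ell^p+\sum|z|^p\Big)^{1/p},
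\]
where the sum is over the atoms of $N$ and of $N'$ in $(s,s+\tau]$ with $|z|\leq K^{1/\alpha}\ell$. By the formula for the cumulants of Poisson sums, every moment of $R/\ell$ is bounded by a constant $C_K$ independent of small $\rho$. So the event $G=\{R\leq\ell^{1/2}\}$ satisfies $\P(G^c)\leq C_K\rho^2$.

Assume $\ell^{1/2}\leq R_0\wedge1$. On $[s,\zeta)$ the paths $X,X'$ are perturbed curves with $\omega\leq(R/4)^p$. We claim that on $G$ we have $|Z|\leq R$ on $[s,\zeta)$. Otherwise, at the first exit time $T<\zeta$ from $B_R$, Lemma \ref{jump} would give
\[
R\leq|Z_T|\leq\rho+\eta R+R/4\leq3R/4.
\]
The claim yields the second assertion, since its left side is at most $\tau(\E R+2\P(G^c))\leq C_K\rho^{1+\alpha}$. By Lemma \ref{jump} again, $D=\int_s^\zeta[b(u,X_u)-b(u,X'_u)]\dif u$ satisfies
\begin{equation}\label{D}
\E[V(D);G]\leq\eta^p\E R^p\leq C_K\eta^p\rho^p.
\end{equation}

\emph{Step 3: the remaining jumps.} We have $Z_\zeta=W+D+E$. Here $E$ is the signed sum of the marks $z$ of the atoms outside $\mathcal R$, up to time $\zeta$, that are accepted by exactly one of $X,X'$. On $G$ such an atom satisfies
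\[
|r-\sigma(u,X_{u-},z)|\leq\kappa_2\ell^{\vartheta/2}.
\]
This condition involves $(X,N)$ only. Subadditivity and the compensation formula give
\begin{equation}\label{E}
\E[V(E);G]\leq2\kappa_2\ell^{\vartheta/2}\tau\int V\dif\nu\leq C_K\rho^{\alpha+\vartheta/2}.
\end{equation}
Add \eqref{W}, \eqref{D}, \eqref{E} and $\P(G^c)$. Since $p<\alpha+\vartheta/2$, the first assertion follows by choosing $\eta$ and then $\rho_1$.
\end{proof}

\subsection{Proofs of Theorems \ref{crit}, \ref{prev} and \ref{rand}}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $f(t,x)$ be Borel, bounded by $1$, and $1$-Lipschitz in $x$. For a solution $P$ starting at time $s$, put $J(P)=\E_P\int_s^\infty e^{-(u-s)}f(u,X_u)\dif u$. Let $\Delta(\rho)$ be the supremum of $J(P)-J(P')$ over all $s$ and all solutions $P,P'$ that start at time $s$ within distance $\rho$. This function is nondecreasing, with values in $[0,2]$. Put
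\[
M=2\rho_1^{-p},\qquad\bar m=\sup_{\rho\geq0}\big(\Delta(\rho)-M(\rho\wedge1)^p\big)\in[0,2].
\]

Let $0<\rho\leq\rho_1$ and couple $P,P'$ by Lemma \ref{couple}. Apply (c) to each of the two solutions in its own filtration. The two conditional values of $J$ at time $\zeta$ differ by at most $\Delta(|Z_\zeta|)\leq\bar m+MV(Z_\zeta)$. Hence
\[
\Delta(\rho)\leq\rho^p+\tfrac12M\rho^p+(1-\tfrac14\rho^\alpha)\bar m\leq M\rho^p+(1-\tfrac14\rho^\alpha)\bar m.
\]
Fix $\delta\in(0,\rho_1)$. Use this bound for $\delta\leq\rho\leq\rho_1$, monotonicity for $\rho<\delta$, and $\Delta\leq2$ for $\rho>\rho_1$. We obtain $\bar m\leq M\delta^p+(1-\frac14\delta^\alpha)\bar m$, that is,
\[
\bar m\leq4M\delta^{p-\alpha}.
\]
Since $p>\alpha$, letting $\delta\downarrow0$ gives $\bar m=0$, and so $\Delta(0)=0$. As $f$ is arbitrary and paths are right-continuous, all solutions from $(s,x)$ have the same one-dimensional distributions. Now apply (a) and (d).
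\end{proof}

In the next two proofs we may assume $\beta<1/2$. Otherwise we apply the argument along a sequence of exponents increasing to $1/2$. Fix $\psi_m\in C_0^\infty(\R^d;[0,1])$ with $\psi_m=1$ on $B_m$. If a bounded drift is independent of $x$ outside a ball, then $\Xi_b(\rho,\tau)=\Xi_b^M(\rho,\tau)$ for large $M$ and all $\rho\leq1$.

\begin{proof}[Proof of Theorem \ref{prev}]
Let $\chi\geq0$ be smooth, supported in $(1/4,3/4)$, with integral $1$. Let the $\xi_{n,i}$ be independent random vectors with a common smooth density supported in $B_1$. Let $\mu$ be the law of
\[
v(t)=\sum_{n\geq1}n^{-2}\sum_{i=0}^{2^n-1}\xi_{n,i}\,\chi(2^nt-i).
\]
The series converges uniformly in $t$ and in the coefficients, so $\mu$ has compact support. The process $v$ is adapted to $\cG_t=\sigma(\xi_{n,i}:i2^{-n}<t)$.

For $b\in\B^\beta$ put $b^{(m)}(t,x)=\psi_m(x)b(t,x)+(1-\psi_m(x))b(t,0)$. Then $(b+v)^{(m)}=b^{(m)}+v$. Decompose this drift by
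\[
f_0=v+(\Lambda_{-1}+\Lambda_0)b^{(m)},\qquad f_j=\Lambda_jb^{(m)}\quad(j\geq1).
\]
These fields satisfy \eqref{fj}.

To check {\bf(M)}, choose a dyadic interval $[i2^{-n},(i+1)2^{-n}]\subset[u-h,u]$ with $h/4\leq2^{-n}\leq h/2$. The point $\widehat Y$ is the sum of $\int_{u-h}^uv$ and a $\cG_{u-h}$-measurable vector. Thus $\widehat Y=Y_0+\lambda\xi_{n,i}$, where $\lambda=n^{-2}2^{-n}$ and $\xi_{n,i}$ is independent of $(Y_0,\cG_{u-h})$. Since $2^j\lambda\geq cj^{-2}2^{j\eps}$, estimate \eqref{lp} with a large exponent gives {\bf(M)}.

Let $\mathcal S$ be the set of $b\in\B^\beta$ such that $\Xi_{b^{(m)}}(2^{-l},2^{-la})=o(2^{-l})$ as $l\to\infty$, for all $m$ and all rational $a>1-2\beta$. By the Arzel\`a--Ascoli theorem, $b\mapsto\Xi_{b^{(m)}}(\rho,\tau)$ is upper semicontinuous. Hence $\mathcal S$ is Borel. Proposition \ref{avg} shows that $\mu\{v:b+v\in\mathcal S\}=1$ for every $b$. By Theorem \ref{crit} and localization, every element of $\mathcal S$ is $\alpha$-good for all $\alpha>1-2\beta$.
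\end{proof}

\begin{proof}[Proof of Theorem \ref{rand}]
We may replace $b$ by $\psi_mb$ in the first case, and by $\psi_mb+(1-\psi_m)c_0e_1$ in the second. This preserves the hypotheses. It then suffices to show that almost surely $\Xi_b(\rho,\rho^\alpha)=o(\rho)$ for all $\alpha>1-2\beta$.

Assume {\bf(H$^b_1$)}, and let $\cG_t$ be generated by all the fields up to time $t$. The point $\widehat Y$ in {\bf(M)} is measurable for $\mathcal H=\cG_{u-h}\vee\sigma(f_i:i<j)$. The field $f_j(u,\cdot)$ is centred and independent of $\mathcal H$. So the conditional expectations in {\bf(M)} vanish, and Proposition \ref{avg} applies.

Assume {\bf(H$^b_2$)}. Write $x=(y,x^\perp)$ and parametrize integral curves by the level $y$. They then solve
\begin{equation}\label{level}
\frac{\dif}{\dif y}(t,x^\perp)=F(b(y,x^\perp)),\qquad F(w)=\frac{(1,w^\perp)}{w_1}.
\end{equation}
Decompose the right side by $f_0^*=F(b_0)$ and $f_j^*=F(b_j)-F(b_{j-1})$, where $b_j=\sum_{i\leq j}f_i$. The map $F$ is smooth on $\{w_1\geq c_0\}$, and $\|\nabla^kb_j\|_\infty\leq C2^{j(k-\beta)}$ for $k=1,2$. Hence the $f_j^*$ satisfy \eqref{fj}, and
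\[
\nabla^kf_j^*=DF(b_{j-1})\nabla^kf_j+O(2^{j(k-2\beta)}),\qquad k=0,1.
\]
Let $\cG_y$ be generated by the fields on $\{x_1\leq y\}$. As before, the first term on the right has zero conditional expectation given $\mathcal H$. So {\bf(M)} holds, and Proposition \ref{avg} applies to \eqref{level} on every compact interval of levels.

It remains to compare curves at equal times. Let $\gamma,\gamma'$ be integral curves of $b$ with $|\gamma_s-\gamma'_s|\leq\rho$, extended to all real times. Let $u+\delta_u$ be the time at which $\gamma'$ reaches the level $\gamma_u^1$. Then $\delta_s$ and $\gamma'_{s+\delta_s}-\gamma_s$ are $O(\rho)$. For $s\leq u\leq s+\rho^\alpha$, Proposition \ref{avg} shows that $\delta_u$ and $\gamma'_{u+\delta_u}-\gamma_u$ change only by $o(\rho)$. By uniform continuity of $b$,
\[
\gamma'_{u+\delta_u}-\gamma'_u=\delta_sb(\gamma_s)+o(\rho).
\]
Subtracting, we see that $\gamma'_u-\gamma_u$ changes by $o(\rho)$. All these bounds are uniform in the curves.
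\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $L$ be the sum of the jumps, a L\'evy process with L\'evy measure $\nu$. Fix $p\in(\alpha,1)$ and set
\begin{gather*}
r_k=2^{-k},\qquad h_k=r_k/k,\qquad\theta_k=k^{-3}r_k^\beta,\qquad N_k=\lceil k\theta_k^{-2}\rceil,\\
t_k=\sum_{j\geq k}N_jh_j\leq Ck^6r_k^{1-2\beta}.
\end{gather*}
For each $k$ with $t_k\leq1$, divide $I_k=[t_{k+1},t_k]$ into $N_k$ cells of length $h_k$. On a cell $J=[a,a+h_k]$ define
\[
g(t,y)=k^{-2}r_k^\beta\,\chi\Big(\frac{t-a}{h_k}\Big)\sin\Big(\frac y{r_k}+\Theta_J\Big).
\]
Here $\chi$ is as in the proof of Theorem \ref{prev}, and the phases $\Theta_J$ are uniform on $[0,2\pi]$, independent of each other and of $L$. For all other $t\in\R$ put $g=0$.

In case (i) take $b(t,x)=g(t,x_1)e_1$. In case (ii) take $b(x)=e_1+g(x_1,x_2)e_2$. The part of $g$ on $I_k$ defines $f_k$, and the required hypothesis {\bf(H$^b_1$)} or {\bf(H$^b_2$)} holds. We start at time $0$, with $x_1=0$ in case (ii). All coordinates but one are then explicit, and the remaining one solves
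\begin{align}
\dif Y_t&=(g(t,Y_t)+v^1(t))\dif t+\dif L_t^1&&\text{in case (i)},\label{y1}\\
\dif Y_t&=g(t+L_t^1,Y_t)\dif t+\dif L_t^2&&\text{in case (ii)}.\label{y2}
\end{align}
Put $w=v^1$ in case (i) and $w=0$ in case (ii). Below, $k\geq n$ and $n$ is large.

\emph{Step 1: one cell without noise.} Let $J=[a,a+h_k]$. Let $\Psi(y)$ be the value at time $a$ of the solution of $\dot y=g(t,y)+w(t)$ that equals $y$ at time $a+h_k$. A translation in $y$ can be absorbed into $\Theta_J$, so the law of $\Psi(y)-y$ does not depend on $y$. For $0<|z|<r_k$ we may therefore write
\[
\Psi(y+z)-\Psi(y)=z(1+U),\qquad\E U=0.
\]
The quantity $-\log(1+U)$ is the integral over $J$ of the difference quotient of $g$ between the two solutions. Both solutions move by $O(h_k)=o(r_k)$, so
\[
U=-\theta_k\Big[\frac{\sin(z/2r_k)}{z/2r_k}\cos\Big(\frac{y+z/2}{r_k}+\Theta_J\Big)+o(1)\Big]
\]
uniformly as $k\to\infty$. Hence $|U|\leq2\theta_k$ and $\E U^2\geq\theta_k^2/4$. Taylor's formula gives
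\begin{equation}\label{contr}
\E(1+U)^p\leq1-c\theta_k^2.
\end{equation}

\emph{Step 2: the effect of the noise.} Let
\[
E_n=\Big\{\sup_{t\leq t_k}|L_t^1|<h_{k+1}/4\ \text{ for all }k\geq n\Big\}.
\]
By \eqref{nu}, $\P(E_n^c)\leq C\sum_{k\geq n}t_kh_{k+1}^{-\alpha}$. This tends to zero because $\alpha<1-2\beta$.

On $E_n$, the drift in \eqref{y1} or \eqref{y2} is Lipschitz in $y$ during each cell $J\subset I_k$, $k\geq n$. It involves only the phase $\Theta_J$ there, because $\chi$ is supported in $(1/4,3/4)$. We claim that every solution satisfies
\begin{equation}\label{err}
|Y_a-\Psi(Y_{a+h_k})|\leq C\sum_{a<u\leq a+h_k}|\Delta L_u|.
\end{equation}
For \eqref{y1} this is Gronwall's inequality. For \eqref{y2}, let $g_J=g1_J$, and let $H(t,y)$ be the value at time $a$ of the integral curve of $g_J$ through $(t,y)$. Then $\partial_tH+g_J\partial_yH=0$ and $|\nabla H|\leq C$. By the chain rule for paths of finite variation, $H(t+L_t^1,Y_t)$ changes on $J$ only by jumps, each of size at most $C|\Delta L_t|$. Its values at the two ends of $J$ are $Y_a$ and $\Psi(Y_{a+h_k})$. This proves \eqref{err}.

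\emph{Step 3: backward solutions merge.} Let $\gamma$ solve $\dot\gamma=g(t,\gamma)+w(t)$ on $(0,t_n]$ with $\gamma_{t_n}=0$. It does not depend on $L$. Fix $L\in E_n$, and let $Y^\pm$ solve \eqref{y1} or \eqref{y2} on $(0,t_n]$ with $Y^\pm_{t_n}=\pm r_n/n$. All three paths have limits at time $0$, which we take as their values there.

Let $Z=Y^\pm-\gamma$ for one choice of sign. Put
\[
V_k(z)=(|z|/r_k\wedge1)^p,\qquad\delta_k=\sum_{t_{k+1}<u\leq t_k}V_k(C|\Delta L_u|),
\]
with $C$ from \eqref{err}. We go through the cells backwards in time, and say that $Z$ \emph{escapes} in $I_k$ if $|Z|\geq r_k$ at an endpoint of one of its cells. Let $\E_\Theta$ denote expectation over the phases.

The values of $\gamma$ and $Z$ at the right end of a cell $J$ depend only on the phases of later cells. If $|Z_{a+h_k}|<r_k$, then \eqref{contr}, \eqref{err} and subadditivity give
\[
\E_\Theta[V_k(Z_a)\,|\,\text{later phases}]\leq(1-c\theta_k^2)V_k(Z_{a+h_k})+\sum_{a<u\leq a+h_k}V_k(C|\Delta L_u|).
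\]
Let $u_k=\E_\Theta[V_k(Z_{t_k});\text{ no escape in }I_n,\dots,I_{k-1}]$, so that $u_n=n^{-p}$. By optional stopping, the probability that the first escape occurs in $I_k$ is at most $u_k+\delta_k$. Since $N_k\theta_k^2\geq k$ and $V_{k+1}\leq2V_k$, we also have
\[
u_{k+1}\leq2e^{-ck}u_k+2\delta_k.
\]
Thus, for large $n$, the probability of an escape given $L$ is at most $C(n^{-p}+\sum_{k\geq n}\delta_k)$. By \eqref{nu},
\[
\E\delta_k\leq Ct_kr_k^{-\alpha}\leq Ck^62^{-k(1-2\beta-\alpha)},
\]
which is summable. If there is no escape, then $Z_{t_k}\to0$. Consequently the event
\[
A_n=E_n\cap\{Y_0^+=Y_0^-=\gamma_0\}
\]
has probability tending to $1$ under the joint law of the phases and $L$.

\emph{Step 4: conclusion.} For almost every choice of the phases there is thus an $n$ such that $A_n$ has positive probability in $L$. Fix such phases and such an $n$. The point $\gamma_0$ is now deterministic. On $A_n$, the scalar equation started from $\gamma_0$ has two solutions that differ at time $t_n$. By (e), it has two adapted solutions with different laws. Adding the explicit coordinates gives two solutions of the martingale problem from the same point. This proves (ii) and the first statement of (i).

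Finally, the conditional probability of $A_n$ given the phases is jointly measurable in the phases and $v$. Fubini's theorem gives the second statement of (i). \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. arXiv:1902.02616.

\bibitem{CSZ} Z.-Q. Chen, R. Song and X. Zhang, Stochastic flows for L\'evy processes with H\"older drifts. \emph{Rev. Mat. Iberoam.} 34 (2018).

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.} 374 (2021).

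\bibitem{CHR} M. Colombo, E. Hess-Childs and K. Rowan, Effective Lagrangian regularity and the uniqueness threshold for random H\"older velocity fields. arXiv:2608.05931.

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007).

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GG} L. Galeati and M. Gubinelli, Noiseless regularisation by noise. arXiv:2003.14264.

\bibitem{Ge} M. Gerencs\'er, Regularisation by regular noise. arXiv:2009.08418.

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Ku} A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise. arXiv:1511.00106.

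\bibitem{Kz} T. G. Kurtz, Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}. Springer, 2011.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka J. Math.} 49 (2012).

\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang, Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli} 18 (2012).

\bibitem{Si} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion. \emph{Indiana Univ. Math. J.} 61 (2012).

\bibitem{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, On the loss of continuity for super-critical drift-diffusion equations. \emph{Arch. Ration. Mech. Anal.} 207 (2013).

\bibitem{SX} R. Song and L. Xie, Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients. arXiv preprint, June 2018.

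\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} 14 (1974).

\bibitem{Zh} G. Zhao, Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts. arXiv:1711.05005.

\end{thebibliography}

\end{document}
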